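\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Winding Numbers and the Virtual Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive both the invariance of the arrow polynomial and the Dye--Kauffman bound on the virtual crossing number from one telescoping sum of winding numbers.
\end{abstract}

\section{The arrow polynomial and winding numbers}

We give a short proof of the theorem of Dye and Kauffman \cite{dk} that the virtual crossing number of a virtual link is at least the maximum k-degree of its arrow polynomial. This polynomial was found independently by Miyazawa \cite{miya}. The proof follows a winding number around a state loop. The number changes by one at each cusp and at each virtual crossing, and it must return to its initial value. So we may count virtual crossings instead of cusps. Invariance then reduces to that of the ordinary bracket, and the bound reduces to the triangle inequality. No result of \cite{dk} is assumed.

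Numbering regions by winding numbers goes back to Alexander \cite{alex}. The closest earlier work is N.~Kamada's description of the arrow polynomial by cut systems \cite{cut}, which is summarized in \cite{hiraki}. Formula (\ref{virtualsum}) below is a special case of that description, and we do not claim it as new. Miller \cite{miller} and Chrisman and Todd \cite{ct} also derive the polynomial from the ordinary bracket, using links in surfaces and the Zh-construction respectively. Our contribution is a direct argument that needs none of these constructions.

A \textit{virtual link diagram} is a generic collection of oriented closed curves in the plane, with each double point marked as a classical or a virtual crossing. Diagrams are \textit{equivalent} if they are related by planar isotopies, classical Reidemeister moves and detour moves \cite{kvirt}. A detour move redraws an arc that has only virtual crossings, and makes all crossings on the new arc virtual.

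View every crossing with both strands directed upward, as in figure \ref{fig}. It then has two \textit{left ends} and two \textit{right ends}. A classical crossing has two smoothings. The \textit{oriented} smoothing joins the two left ends and joins the two right ends. The \textit{disoriented} smoothing joins the lower ends by a cusp called a \textit{sink} and the upper ends by a cusp called a \textit{source}. As in the Kauffman bracket, the oriented and disoriented smoothings have coefficients $A$ and $A^{-1}$ at a positive crossing, and $A^{-1}$ and $A$ at a negative crossing.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.85,thick,>=stealth]
\draw[->] (-1,-1)--(1,1);
\draw[->] (1,-1)--(-1,1);
\node at (-1,0) {$i+1$};
\node at (1,0) {$i-1$};
\node at (0,.7) {$i$};
\node at (0,-.7) {$i$};
\node at (0,-1.6) {any crossing};
\begin{scope}[xshift=4cm]
\draw[->] (-1,-1) .. controls (-.2,-.2) and (-.2,.2) .. (-1,1);
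\draw[->] (1,-1) .. controls (.2,-.2) and (.2,.2) .. (1,1);
\node at (0,-1.6) {oriented};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (-1,-1)--(0,-.15)--(1,-1);
\draw[->] (-1,-1)--(-.4,-.49);
\draw[->] (1,-1)--(.4,-.49);
\draw[<->] (-1,1)--(0,.15)--(1,1);
\node at (0,-1.6) {disoriented};
\end{scope}
\begin{scope}[xshift=12cm]
\draw[->] (-1,-1)--(1,1);
\draw[->] (1,-1)--(-1,1);
\draw (0,0) circle (.25);
\node at (0,-1.6) {virtual};
\end{scope}
\end{tikzpicture}
\caption{Winding numbers at a crossing, and the three local forms of a state}
\label{fig}
\end{figure}

A \textit{state} $S$ of a diagram $D$ is obtained by smoothing every classical crossing. It consists of $|S|$ loops, which run straight through the virtual crossings. On a loop $C$, cancel adjacent cusps that point to the same side of $C$ for as long as this is possible. The \textit{arrow number} $a(C)$ is half the number of cusps that remain. Put $d=-A^2-A^{-2}$ and $K_0=1$, and let $K_1,K_2,\ldots$ be independent variables. The \textit{arrow polynomial} and its normalization are
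\begin{equation}\label{def}
\langle D\rangle_A=\sum_S A^{\alpha-\beta}d^{|S|-1}\prod_{C\subset S}K_{a(C)},
\qquad
\langle D\rangle_{NA}=(-A^3)^{-w(D)}\langle D\rangle_A .
\end{equation}
Here $A^{\alpha-\beta}$ is the product of the coefficients of the smoothings in $S$, and $w(D)$ is the writhe.

Travel once around a loop $C$, in either direction. Each passage through a cusp or a virtual crossing connects a left end with a right end. Give the passage the sign $+1$ if it goes from the right end to the left end, and $-1$ otherwise. Let $c(C)$ be the sum of the signs at cusps, and let $u(C)$ be the sum of the signs at virtual crossings. Reversing the direction of travel negates both sums.

\begin{lem}\label{key}
Every state loop $C$ satisfies $2a(C)=|c(C)|=|u(C)|$.
\end{lem}

\noindent\textbf{Proof:}
Between consecutive cusps, $C$ is coherently oriented by $D$, so sinks and sources alternate along $C$. By figure \ref{fig}, a sink has sign $+1$ exactly when it points to the traveller's right, and a source has sign $+1$ exactly when it points to the traveller's left. Hence adjacent cusps cancel exactly when their signs are opposite. Cancellation preserves the alternation and the sum of the signs, and it stops only when all signs agree. Thus $|c(C)|$ cusps remain.

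Now cut $D$ into edges at all its crossings, classical and virtual. Define the \textit{height} of an edge to be the winding number of the plane curve $D$ about the region on the left of that edge. The winding number rises by one when we cross a strand from its right to its left, so the regions at any crossing are numbered as in figure \ref{fig}. Both left ends have height $i+1$, and both right ends have height $i$. Along $C$, the height is therefore unchanged at an oriented smoothing, and it changes by the sign of the passage at a cusp or a virtual crossing. The total change around $C$ is zero, so $c(C)+u(C)=0$. \qed

\medskip
In particular, $a(C)$ does not depend on the order of cancellation, and
\begin{equation}\label{virtualsum}
\langle D\rangle_A=\sum_S A^{\alpha-\beta}d^{|S|-1}\prod_{C\subset S}K_{|u(C)|/2}.
\end{equation}
We use $c$ to handle detour moves, and $u$ to handle classical moves.

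\begin{thm}\label{inv}
Equivalent diagrams have the same polynomial $\langle D\rangle_{NA}$.
\end{thm}

\noindent\textbf{Proof:}
A detour move changes neither the classical crossings nor the way their ends are joined. So it preserves the writhe, the loops of each state, and the numbers $c(C)$.

A classical move takes place in a disk $\Delta$ containing no virtual crossings. Fix the smoothings outside $\Delta$. A smoothing inside $\Delta$ consists of some number $m$ of circles, together with arcs that realize a pairing $\pi$ of the boundary points. The circles have $u=0$, so they contribute $d^m$ to (\ref{virtualsum}). The number of other loops and their values $|u|$ are determined by $\pi$, because $u$ is read outside $\Delta$. Thus these states contribute $\sum_\pi b_\pi W_\pi$, where $W_\pi$ is the same before and after the move, and $b_\pi$ is the coefficient of $\pi$ in the ordinary bracket expansion of the unoriented tangle in $\Delta$.

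It remains to recall Kauffman's calculation of these coefficients \cite{kstate}. Write $1$ and $e$ for the two crossingless pairings of four points, so that $e^2=de$. Move II preserves the $b_\pi$ because
\[
(A+A^{-1}e)(A^{-1}+Ae)=1+(A^2+A^{-2}+d)e=1 .
\]
Move III follows from move II on expanding the crossing of the two lower strands. A positive or negative curl multiplies the $b_\pi$ by $A^{\pm1}d+A^{\mp1}=-A^{\pm3}$, which the writhe factor cancels. \qed

\section{The bound on the virtual crossing number}

The \textit{virtual crossing number} $v(K)$ is the least number of virtual crossings among diagrams equivalent to $K$. The \textit{k-degree} of a monomial $A^mK_{i_1}\cdots K_{i_r}$, with repeated indices allowed, is $i_1+\cdots+i_r$. The normalization in (\ref{def}) does not affect the k-degrees that occur.

Dye and Kauffman, adapting a method of Kamada \cite{index}, label the edges of each state by $0$ and $1$ and convert the labeled state into a classical link. They compute a linking number of this link in two ways, and then optimize over the labelings. Their argument and ours both use planarity to pass from classical to virtual crossings, as does the bound of Satoh and Taniguchi for the writhe polynomial \cite{st}. Lemma \ref{key} makes this passage on each loop separately, so there is no link to construct and no labeling to choose.

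\begin{thm}[Dye--Kauffman]\label{main}
For every oriented virtual link diagram $K$, the maximum k-degree of $\langle K\rangle_A$ is at most $v(K)$.
\end{thm}

\noindent\textbf{Proof:}
By Theorem \ref{inv}, we may assume that $K$ has exactly $v(K)$ virtual crossings. The loops of a state $S$ pass through each of them twice in total, and each passage contributes $\pm1$ to one of the sums $u(C)$. By Lemma \ref{key}, every monomial contributed by $S$ has k-degree
\[
\sum_{C\subset S}a(C)=\frac12\sum_{C\subset S}|u(C)|\le v(K). \qquad \qed
\]

\begin{cor}
The arrow polynomial of a classical link lies in $\mathbb{Z}[A,A^{-1}]$.
\end{cor}

\begin{rem}
Theorem \ref{main} can also be extracted from Kamada's theory \cite{cyclic,cut}. There one introduces oriented cut points and shows that any two cut systems are related by cut point moves, that the associated state sum is independent of the cut system, and that it agrees with the arrow polynomial. Choosing a cut system with two points at each virtual crossing (see \cite{kk}) then gives (\ref{virtualsum}). The two paragraphs proving Lemma \ref{key} replace all of these steps, and the same lemma supplies the invariance.
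\end{rem}

\section{Examples}

The bound is attained for every value of $v$; compare the families in \cite{kext}. Let $\sigma$ be a positive classical crossing and $\tau$ a virtual crossing on two upward strands. For $n\geq1$, let $L_n$ be the closure of the braid $(\sigma\tau)^n$.

A state with $j$ disoriented smoothings has $2j$ cusps, and so has k-degree at most $j$. The only state with $j=n$ has $n$ loops. Each is a figure eight that passes through one virtual crossing twice with the same sign, so it has $|u|=2$. The part of $\langle L_n\rangle_A$ of k-degree $n$ is therefore $A^{-n}d^{n-1}K_1^n$, and $v(L_n)=n$. For $n=1$ this is a virtual Hopf link, with polynomial $A+A^{-1}K_1$.

\section{The bound on the genus}

Dye and Kauffman also bound the genus of a surface carrying the link. This bound is not needed above, but it follows from the same local picture. The intersection formula in the proof is due to Miller \cite{miller}, and the count of curves is the one used in \cite{dk}.

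\begin{thm}
Suppose that a monomial of $\langle K\rangle_A$ contains $n\geq1$ distinct variables $K_i$ with $i\geq 1$. If $K$ is represented by a link diagram $D$ on a closed connected oriented surface of genus $g$, then $g\geq1$ and $n\leq\max(1,3g-3)$.
\end{thm}

\noindent\textbf{Proof:}
The sum (\ref{def}) depends only on the classical crossings and the way their ends are joined. By Theorem \ref{inv}, we may compute it from $D$, where the loops of a state are disjoint simple closed curves.

Push a loop $C$ to a homotopic curve $C'$ that runs just to the left of the oriented edges of $D$, and stays in a small disk at each passage near a crossing. Number the four corners of this disk as in figure \ref{fig}. The signed number of times that $C'$ crosses $D$ in this passage is the difference between the numbers of its final and initial corners. This is the sign of the cusp if there is one, and zero otherwise. Hence $2a(C)=|c(C)|$ is the absolute value of the algebraic intersection number of $C$ with $D$.

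Some state has $n$ loops with distinct positive arrow numbers. These loops are therefore disjoint, noncontractible and pairwise nonisotopic. A sphere has no such curves, a torus has at most one, and a surface of genus $g\geq2$ has at most $3g-3$ \cite{fm}. \qed

\end{document}
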